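# The Upper Matching Conjecture has at most finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Upper Matching Conjecture of Friedland, Krop and Markström says that, among $d$-regular graphs on $n$ vertices with $2d\mid n$, a disjoint union of copies of $K_{d,d}$ has the most matchings of every size. It was known when $n$ is sufficiently large in terms of $d$. We prove it whenever $n$ exceeds an absolute constant. In particular, for every sufficiently large degree $d$ it holds for all $n$ and all sizes.

## 1. Introduction

Let $m_k(G)$ be the number of matchings with $k$ edges in a simple graph $G$, and let $Z_G(x)=\sum_k m_k(G)x^k$. When $2d\mid n$, let $H_{d,n}$ be the disjoint union of $n/(2d)$ copies of $K_{d,d}$.

**Upper Matching Conjecture.** If $G$ is $d$-regular on $n$ vertices and $2d\mid n$, then $m_k(G)\le m_k(H_{d,n})$ for all $k$.

Friedland, Krop and Markström [9] posed this for bipartite graphs. The general form is the first open problem listed by Keough and Radcliffe [11], who found the graphs with the fewest $k$-matchings for given order and size. The main known results are as follows.

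- The case $k=n/2$ follows from Bregman's theorem [2] and its extension by Kahn and Lovász (see [1]). The bipartite cases $d=2$ and $k\le4$ are proved in [9].
- Carroll, Galvin and Tetali [3] and Ilinca and Kahn [10] gave asymptotic bounds on $\log m_k(G)$.
- Davies, Jenssen, Perkins and Roberts [6] proved $Z_G(x)\le Z_{H_{d,n}}(x)$ for $x>0$, which gives the conjecture up to a factor $O(\sqrt n)$. In [7] they proved it for $k\ge\varepsilon n$ and $n\ge n_0(d,\varepsilon)$.
- The best previous result, due to Davies, Jenssen and Perkins [5], is that the conjecture holds for all $k$ when $n\ge n_0(d)$.

The last result does not apply when $d$ grows freely with $n$, for example to dense graphs. We remove the dependence on $d$.

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $d$ be any positive integer with $2d\mid n$, and let $G$ be a $d$-regular graph on $n$ vertices. Then
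$$m_k(G)\le m_k(H_{d,n})\qquad\text{for all }k.$$
If $G\not\cong H_{d,n}$, the inequality is strict for $4\le k\le n/2$.

Since $n\ge2d$, this settles the conjecture completely for every $d\ge n_0/2$. The finitely many graphs with fewer than $n_0$ vertices are not covered, and we have not computed $n_0$.

The main step is the following.

**Theorem 2.** There is an absolute constant $k_0$ with the following property. Let $G$ be $d$-regular on $n$ vertices with $2d\mid n$, let $H=H_{d,n}$, and let $k_0\le k\le n/2-k_0$. If $x>0$ satisfies $xZ_H'(x)/Z_H(x)=k$, then
$$\frac{m_k(G)}{m_k(H)}\le\left(\frac{Z_G(x)}{Z_H(x)}\right)^{1/2}.$$

**Method.** As in [7], we compare the size distributions of random matchings in $G$ and $H$. For large $d$, the gap $\Delta=\log(Z_H/Z_G)$ can be much smaller than the error in a local limit theorem. We therefore prove a comparison whose error is *proportional to $\Delta$*.

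Section 3 expresses the derivative of $Z_G/Z_H$ through polynomials with nonnegative coefficients. This is a coefficientwise form of the occupancy theorem of [6], whose proof also uses local consistency relations and Laguerre recurrences. Section 4 bounds those polynomials in terms of $\Delta$, by an entropy argument in the spirit of Radhakrishnan [12]. Section 5 integrates the differential identity around a circle, as in the Stein–Tikhomirov method [14], and proves Theorem 2. Sections 6–8 treat the remaining values of $k$.

**Notation.** The letters $c,C$ denote positive absolute constants, which may change from line to line. Write $n=2\nu$, $\nu=qd$ and $H=H_{d,n}$. Throughout, $G\not\cong H$, so $d\ge2$.

For a matching $M$, let $U$ be the set of uncovered vertices. Put $\ell(M)=|U|/2$ and $a_v=|N(v)\cap U|$. Define
$$g_\ell=m_{\nu-\ell}(G),\quad h_\ell=m_{\nu-\ell}(H),\quad P_G(z)=\sum_\ell g_\ell z^\ell,\quad P_H(z)=\sum_\ell h_\ell z^\ell,$$
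and $\Delta(r)=\log(P_H(r)/P_G(r))$ for $r>0$.

A *random matching at parameter $r$* has probability proportional to $r^{-|M|}$. Let $X_G$ and $X_H$ be the values of $\ell(M)$ for such matchings in $G$ and $H$. Then
$$\frac{g_\ell}{h_\ell}=e^{-\Delta(r)}\,\frac{\mathbb P(X_G=\ell)}{\mathbb P(X_H=\ell)}.\tag{1}$$

## 2. The complete bipartite graph

Let $L_m(z)=\sum_i\binom mi z^i/i!$, with $L_{-1}=0$, and let $D_m=L_m-L_{m-1}$. Then $P_H=(d!\,L_d)^q$. Comparing coefficients gives
$$zL_m'=mD_m,\qquad (m+1)D_{m+1}-mD_m=zL_m.\tag{2}$$
Put $p_m=D_m/L_m$ and $y_m=mp_m=zL_m'/L_m$. Thus $p_0=1$, and for $m\ge1$, $p_m(r)$ is the probability that a given vertex of $K_{m,m}$ is uncovered. From (2),
$$\frac{mL_m}{L_{m-1}}=m+z+y_{m-1}\ \ (m\ge1),\qquad zy_m'=z(m-y_m)-y_m^2.\tag{3}$$

Since $L_d(-z)$ is the Laguerre polynomial, $L_d(z)=\prod_{i=1}^d(1+z/\eta_i)$ with all $\eta_i>0$. Write
$$y(z)=y_d(z)=\sum_i\frac z{z+\eta_i},\qquad S(z)=\sum_i\frac{\eta_i}{|z+\eta_i|^2}.$$
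Using $\sum_i1/\eta_i=d$ and (3), for $r>0$ we have
$$ry'(r)=rS(r)\le y(r)\le\min\{dr,\sqrt{dr}\}.\tag{4}$$

The variable $X_H$ is a sum of independent Bernoulli variables with means $r/(r+\eta_i)$, each repeated $q$ times. It has mean $qy(r)$ and variance $\sigma^2=qrS(r)$. For $0<\ell<\nu$, define $r_\ell$ by $qy(r_\ell)=\ell$.

**Lemma 3.** At $r=r_\ell$ we have $\ell(\nu-\ell)/(3\nu)\le\sigma^2\le\ell$ and $\mathbb P(X_H=\ell)\ge c/\sigma$.

*Proof.* The upper bound on $\sigma^2$ follows from (4). Let $V=rS(r)=r(d-y)-y^2$. Then $rV'=V+y^2-(r+2y)V$. Since $V/r$ decreases, $rV'\le V$, so $V\ge y^2/(r+2y)$. Also $r(d-y)=V+y^2\le y+y^2$. Hence
$$V\ge \frac{y(d-y)}{1+y+2(d-y)}\ge\frac{y(d-y)}{3d},$$
which gives the lower bound.

If a sum of independent Bernoulli variables has an integer mean, that mean is a mode [4]. The last assertion now follows from Chebyshev's inequality. ∎

**Lemma 4.** For $z>0$, the sequence $(y_a(z))_{a\ge0}$ is concave and $(p_a(z))_{a\ge0}$ is convex. If $a\ge1$ and $z\ge a+1$, then $p_{a-1}-2p_a+p_{a+1}\ge c/z^2$.

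*Proof.* Fix $a\ge1$ and put
$$\theta=y_{a+1}-y_a,\quad \xi=2y_a-y_{a-1}-y_{a+1},\quad \delta=p_a-p_{a+1},\quad \zeta=p_{a-1}-2p_a+p_{a+1}.$$
We have $zp_m'=z(1-p_m)-mp_m^2$ for every $m\ge0$. Together with (3), this gives
$$\begin{aligned}
z\theta'+(z+y_a+y_{a+1})\theta&=z,\\
z\xi'+\big(z+y_a+\tfrac12(y_{a-1}+y_{a+1})\big)\xi&\ge0,\\
z\delta'+\big(z+a(p_a+p_{a+1})\big)\delta&=p_{a+1}^2,\\
z\zeta'+\big(z+(a-1)(p_{a-1}+p_a+\delta)\big)\zeta&=2\delta(2p_a-a\delta).
\end{aligned}$$
All four functions are nonnegative at $0$, and their coefficients remain continuous at $0$ after division by $z$. Integrating factors therefore give $\theta,\xi,\delta\ge0$. Now $\theta\ge0$ says $a\delta\le p_{a+1}\le p_a$. So the last right-hand side is at least $2\delta p_a$, and $\zeta\ge0$.

For $z\ge(a+1)/4$, equation (3) gives $p_a\ge p_{a+1}\ge1/5$, and the coefficients in the last two equations are at most $Cz$. Integrating the third equation over $[z-\frac12,z]$ gives $\delta\ge c/z$ for $z\ge(a+1)/2$. Integrating the fourth in the same way gives $\zeta\ge c/z^2$ for $z\ge a+1$. ∎

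## 3. A positive differential identity

Write $\langle F\rangle=\sum_M z^{\ell(M)}F(M)$, where the sum is over matchings of $G$. For a function $w$ on $\{0,\dots,d-1\}$, define
$$T(w;z)=\Big\langle\sum_{\substack{u\in U,\ v\notin U\\ u\sim v}}\big(w(a_v)-w(a_u)\big)\Big\rangle
=\Big\langle\sum_{v\notin U}a_vw(a_v)-\sum_{u\in U}(d-a_u)w(a_u)\Big\rangle.$$
Here and below, terms with a zero coefficient are omitted. For $0\le t\le d-2$, let $T_t(z)=T(\mathbf 1_{a>t};z)$. By linearity,
$$T(w;z)=\sum_{t=0}^{d-2}\big(w(t+1)-w(t)\big)T_t(z).\tag{5}$$

**Lemma 5.** We have
$$zT(w;z)=\Big\langle\sum_{uv\in E(G[U])}(a_v-a_u)\big(w(a_v-1)-w(a_u-1)\big)+\sum_{(u,v,v')}\big(w(a_u-1)-w(a_u-2)\big)\Big\rangle,\tag{6}$$
where the second sum is over ordered triangles of $G[U]$. In particular, every $T_t$ has nonnegative coefficients. Moreover, the coefficient of $z^{\nu-1}$ or of $z^{\nu-2}$ in $T_{d-2}$ is positive.

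*Proof.* Given $(M,u,v)$ in the definition of $T$, delete the edge $vv'$ of $M$ that covers $v$. This is a bijection onto the pairs consisting of a matching and an ordered path $u,v,v'$ of uncovered vertices. In terms of the new matching, the summand is
$$w(a_v-1)-w(a_u-1-\mathbf 1_{u\sim v'}).$$
For each ordered edge $(u,v)$ there are $a_v-1$ choices of $v'$. Separating the triangle correction and adding the two orientations of each edge gives (6). All terms of (6) are nonnegative when $w$ is nondecreasing.

If $G$ has a triangle, the empty matching contributes positively to $zT_{d-2}$. Otherwise $G$ has an induced path $v_1v_2v_3v_4$, because a connected graph with no triangle and no such path is complete bipartite. The matching $\{v_3v_4\}$ then contributes positively through the edge $v_1v_2$. ∎

For $0\le t\le d-2$, put
$$\gamma_t(m)=\frac{d-1-m}{d-1}\cdot\frac{\binom mt}{\binom{d-2}t},\qquad
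\alpha_t(z)=\frac1{2dL_d(z)}\sum_{m=0}^{d-2}\gamma_t(m)D_m(z).$$

**Lemma 6.**
$$zP_G'(z)-qy(z)P_G(z)=\sum_{t=0}^{d-2}\alpha_t(z)T_t(z).\tag{7}$$

*Proof.* Deleting the edge at $v$ shows that, for any function $f$,
$$z\Big\langle\sum_{v\notin U}f(a_v)\Big\rangle=\Big\langle\sum_{v\in U}a_vf(a_v-1)\Big\rangle.\tag{8}$$
Consequently,
$$zT(w;z)=\Big\langle\sum_{v\in U}\big[a_v(a_v-1)w(a_v-1)-z(d-a_v)w(a_v)\big]\Big\rangle.\tag{9}$$

Let $B_a=\sum_{m=0}^{d-1}\binom maD_m$, so that $B_{-1}=B_d=0$. For fixed $a$, put $R_m=\binom ma(zL_{m-1}-aD_m)$. Then $R_0=0$, and (2) gives
$$R_{m+1}-R_m=\Big[z\binom ma-(a-1)\binom m{a-1}\Big]D_m.$$
Summing over $m<d$ yields
$$zB_a-(a-1)B_{a-1}=\binom da(zL_{d-1}-aD_d).$$

Choose $w(a)=-B_a\big/\big(2d\binom{d-1}aL_d\big)$. Its increments are $w(t+1)-w(t)=\alpha_t(z)$. By the last identity, the bracket in (9) equals $\frac12\big(z(1-p_d)-a_vp_d\big)$. Applying (8) with $f=1$, we get
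$$T(w;z)=\tfrac12\big\langle(1-p_d)|U|-p_d(n-|U|)\big\rangle=zP_G'-qyP_G.$$
Now use (5). ∎

Since $qy=zP_H'/P_H$, it follows that
$$-r\Delta'(r)=\frac1{P_G(r)}\sum_t\alpha_t(r)T_t(r)>0.\tag{10}$$
Also $\Delta(r)\to0$ as $r\to\infty$. Thus $\Delta$ is positive and decreasing, as first proved in [6].

## 4. An entropy inequality

For $r>0$, set
$$Y=1+r+\sqrt{dr},\qquad \omega_t=\frac1{(t+Y)(d+Y)}.$$

**Proposition 7.** $\displaystyle\sum_t\omega_tT_t(r)\le C\,\Delta(r)P_G(r)$.

*Proof.* Put $\lambda=1/r$, so that $\Delta(r)=\log(Z_H(\lambda)/Z_G(\lambda))$. Write $Z_a=Z_{K_{a,a}}$. For $a\ge1$, let $\rho_a=Z_{a-1}/Z_a$ and $f_a=a\rho_a$, and let $f_0=0$. Since $Z_a(s)=a!\,s^aL_a(1/s)$, we have
$$f_a(s)=\frac{1-p_a(1/s)}s,\qquad \frac1{\rho_a(s)}=1+as+s\,y_{a-1}(1/s).$$
By Lemma 4, both $f_a(s)$ and $-\log\rho_a(s)$ are concave in $a$, and
$$2f_a(s)-f_{a-1}(s)-f_{a+1}(s)\ge cs\qquad\text{if }s(a+1)\le1.\tag{11}$$

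*Step 1: a comparison process.* Take a random matching $M$ at parameter $r$, and give its edges independent uniform marks $s_e\in[0,\lambda]$. With respect to counting measure on matchings and Lebesgue measure on marks, the marked matching has constant density $1/Z_G(\lambda)$.

Let $s_v$ be the mark of the edge covering $v$, with $s_v=0$ for $v\in U$. Let $a_v(s)$ be the number of neighbours $u$ of $v$ with $s_u\le s$.

Now generate a marked matching in a second way. Let $s$ decrease from $\lambda$ to $0$. Select each edge $uv$ whose ends are still uncovered at rate $\frac12\big(\rho_{a_u(s)}(s)+\rho_{a_v(s)}(s)\big)$, and mark it with the current value of $s$. The resulting density $Q$ is the product of the rates of the selected edges, times $\exp(-\int\text{total rate})$.

Gibbs' inequality gives $\log Z_G(\lambda)\le-\mathbb E\log Q$, with the expectation under the first distribution. Applying the arithmetic–geometric mean inequality to the rates of the selected edges, we obtain
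$$2\log Z_G(\lambda)\le\mathbb E\sum_vJ_v,\qquad
J_v=\int_{s_v}^\lambda f_{a_v(s)}(s)\,ds-\mathbf 1_{v\notin U}\log\rho_{a_v(s_v)}(s_v).\tag{12}$$

*Step 2: comparison with $K_{d,d}$.* Condition on $M$ and $s_v$. For $s\ge s_v$,
$$a_v(s)=a_v+\mathbf 1_{v\notin U}+\sum_{e\in M,\ v\notin e}|e\cap N(v)|\,\mathbf 1_{s_e\le s}.$$
The coefficients $|e\cap N(v)|$ lie in $\{0,1,2\}$ and sum to $d-a_v-\mathbf 1_{v\notin U}$. If none equals $2$, then $\mathbb E[J_v\mid M]$ depends only on $a_v$ and on whether $v\in U$. Call this value $\phi(a_v)$ if $v\in U$, and $\psi(a_v)$ otherwise. In particular,
$$\phi(a)=\int_0^\lambda\mathbb E\,f_{a+\mathrm{Bin}(d-a,\,rs)}(s)\,ds.$$
Replacing twice a Bernoulli variable by the sum of two independent copies cannot decrease the expectation of a concave function. So in every case these values are upper bounds for $\mathbb E[J_v\mid M]$.

In $K_{d,d}$, all the $a_v(s)$ have a common value $a(s)$. Since $Z_a'=a^2Z_{a-1}$, the quantity $\frac12\sum_vJ_v$ is the total increase of $\log Z_{a(s)}(s)$ over $[0,\lambda]$, including its jumps. This increase is always $\log Z_d(\lambda)$. Therefore
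$$a\phi(a)+(d-a)\psi(a)=\log Z_d(\lambda)=d\phi(d).$$
For $a<d$, put $w(a)=(\phi(a)-\phi(d))/(d-a)$. Then $\phi(a)=\phi(d)+(d-a)w(a)$ and $\psi(a)=\phi(d)-aw(a)$. Since $n\phi(d)=2\log Z_H(\lambda)$, inequality (12) gives
$$T(w;r)\le2\Delta(r)P_G(r).\tag{13}$$

*Step 3: the increments of $w$.* Let $\chi(b)=2\phi(b+1)-\phi(b)-\phi(b+2)$. With $B\sim\mathrm{Bin}(d-b-2,rs)$,
$$\chi(b)=\int_0^\lambda(1-rs)^2\,\mathbb E\big[2f_{b+B+1}(s)-f_{b+B}(s)-f_{b+B+2}(s)\big]\,ds.$$
The expression in square brackets is nonnegative. For $s\le1/(4(b+Y))$, we have $rs\le1/4$, $s(b+2)\le1/2$ and $\mathbb E[sB]\le1/16$. Markov's inequality and (11) show that the integrand is then at least $cs$. Thus $\chi(b)\ge c/(b+Y)^2$.

By the definition of $w$,
$$w(t+1)-w(t)=\sum_{b=t}^{d-2}\frac{d-1-b}{(d-t)(d-t-1)}\,\chi(b).$$
These weights decrease in $b$ and sum to $1/2$. Hence those with $b\le2t+Y$ have total at least $\frac12(t+Y)/(d+Y)$. It follows that $w(t+1)-w(t)\ge c\,\omega_t$. Equations (5) and (13) finish the proof. ∎

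## 5. Proof of Theorem 2

We first show that the weights $\omega_t$ control $\alpha_t$ on the circle $|z|=r$.

**Lemma 8.** Let $z$ be nonreal with $|z|=r$, and put $\Gamma=(S(z)/S(r))^{1/2}\ge1$. Then $|\alpha_t(z)|\le C\Gamma\omega_t$.

*Proof.* Write $j=d-1-m$ throughout. We use the elementary bounds
$$\binom mi\Big/\binom{d-2}i\le\Big(\frac m{d-2}\Big)^i\le e^{-i(j-1)/d}\qquad(1\le i\le d-2,\ 0\le m\le d-2).\tag{14}$$

*Case 1: $r>8d$.* By (2), $(m+1)L_{m+1}=(2m+1+z)L_m-mL_{m-1}$. Induction on $m$ gives, for every complex $z$ with $|z|=r>8d$,
$$(m+1)|L_{m+1}|\ge\tfrac r2|L_m|\qquad(0\le m<d).\tag{15}$$
Thus $|D_m/L_d|\le2(2d/r)^{j+1}$. Since $\gamma_t(m)\le j/(d-1)$, we get $|\alpha_t|\le C/r^2\le C\omega_t$.

Assume from now on that $r\le8d$. Then $Y\le1+4\sqrt{dr}\le Cd$, so it suffices to prove
$$|W|\le\frac{C\Gamma}{t+Y},\qquad\text{where }W=\sum_{m=0}^{d-2}\gamma_t(m)\frac{D_m}{L_d}.$$
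We need two estimates:
$$|y(z)|\le3\Gamma y(r),\qquad \sum_{m=1}^dm\Big|\frac{D_m}{L_d}\Big|^2\le8\Gamma^2\sqrt{dr}.\tag{16}$$
The first follows from (4), because Cauchy–Schwarz gives $|y(z)-y(r)|\le2r\sqrt{S(z)S(r)}$. For the second, summation by parts in (2) gives
$$z\sum_{m=0}^{d-1}|L_m|^2=y(z)|L_d|^2-\sum_{m=1}^dm|D_m|^2.$$
Dividing by $z|L_d|^2$ and taking imaginary parts, we find
$$\sum_{m=1}^d m|D_m/L_d|^2=\sum_i\frac{r^2}{|z+\eta_i|^2}.$$
The terms with $\eta_i\le r/2$ total at most $6y(r)$, and the others total at most $2rS(z)$. Now apply (4).

*Case 2: $t>\sqrt{dr}/8$.* Here $t\ge1$, $\gamma_t(0)=0$ and $Y\le Ct$. By (14),
$$\sum_{m=1}^{d-2}\frac{\gamma_t(m)^2}m\le\frac C{d^3}\sum_{j\ge1}j^2e^{-tj/d}\le\frac C{t^3}.$$
Cauchy–Schwarz and (16) give $|W|\le C\Gamma Y^{1/2}t^{-3/2}\le C\Gamma/(t+Y)$.

*Case 3: $t\le\sqrt{dr}/8$.* Here $t\le Y$ and $t<3d/8$. By (2), $zD_0=D_1$ and
$$zD_m=(m+1)D_{m+1}-2mD_m+(m-1)D_{m-1}\qquad(m\ge1).$$
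Hence
$$W=\frac{D_{d-1}}{zL_d}+\frac1z\sum_{m=1}^{d-2}m\,\gamma_t''(m)\frac{D_m}{L_d},\tag{17}$$
where $\gamma_t''$ is the central second difference
$$\gamma_t''(m)=\frac{j\binom{m-1}{t-2}-\binom m{t-1}-\binom{m-1}{t-1}}{(d-1)\binom{d-2}t}.$$

By (2), the first term of (17) is $\big((1+z/d)y(z)/z-1\big)/(d-1)$. By (4) and (16), its modulus is at most $C\Gamma/Y$.

The second term vanishes if $t=0$. If $t\ge1$, then $\sqrt{dr}\ge8$, and (14) together with $t<3d/8$ gives
$$|\gamma_t''(m)|\le Ctd^{-2}(1+tj/d)e^{-tj/d}.$$
Thus $\sum_m m|\gamma_t''(m)|^2\le Ct/d^2$. By Cauchy–Schwarz and (16), the second term has modulus at most $C\Gamma\sqrt t\,(dr)^{-3/4}\le C\Gamma/Y$. ∎

**Proposition 9.** At any parameter $r$ with $\sigma\ge2$, and for every $\ell$,
$$\big|\mathbb P(X_G=\ell)-\mathbb P(X_H=\ell)\big|\le C\Delta(r)\frac{\log\sigma}{\sigma^2}.$$

*Proof.* Put $z=re^{i\tau}$ and $\Phi_G(\tau)=P_G(z)/P_G(r)$, and define $\Phi_H$ likewise. Write $\Gamma(\tau)$ for the quantity in Lemma 8. It increases on $(0,\pi)$.

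Lemma 5 gives $|T_t(z)|\le T_t(r)$. So (7), Lemma 8 and Proposition 7 imply
$$\Big|\frac{d}{d\tau}\frac{\Phi_G}{\Phi_H}\Big|=\frac{|\sum_t\alpha_t(z)T_t(z)|}{P_G(r)|\Phi_H(\tau)|}\le\frac{C\Delta(r)\Gamma(\tau)}{|\Phi_H(\tau)|}.$$
Since $\Phi_G(0)=\Phi_H(0)=1$, we obtain
$$\int_0^\pi|\Phi_G-\Phi_H|\,d\theta\le C\Delta(r)\int_0^\pi\Gamma(\tau)\int_\tau^\pi\Big|\frac{\Phi_H(\theta)}{\Phi_H(\tau)}\Big|\,d\theta\,d\tau.\tag{18}$$

The factorization of $L_d$ gives $-\frac d{d\tau}\log|\Phi_H|=\sigma^2\Gamma(\tau)^2\sin\tau$. For $\tau\le\theta\le\pi$ and $h=\theta-\tau$,
$$\cos\tau-\cos\theta=2\sin(h/2)\sin(\tau+h/2)\ge ch(h+\sin\tau).$$
So the inner integral in (18) is at most
$$\int_0^\infty e^{-c\sigma^2\Gamma(\tau)^2h(h+\sin\tau)}\,dh\le\frac C{\Gamma(\tau)(\sigma+\sigma^2\sin\tau)}.$$
The factors $\Gamma(\tau)$ cancel, and (18) is at most $C\Delta(r)\sigma^{-2}\log\sigma$. Fourier inversion completes the proof. ∎

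*Proof of Theorem 2.* Put $\ell=\nu-k$, so that $x=1/r_\ell$. Write $\Delta=\Delta(r_\ell)$. Lemma 3 gives $\sigma^2\ge k_0/6$. If the absolute constant $k_0\ge24$ is large enough, then (1), Lemma 3 and Proposition 9 give
$$\frac{g_\ell}{h_\ell}\le e^{-\Delta}\Big(1+C\Delta\frac{\log\sigma}\sigma\Big)\le e^{-\Delta/2}<1\qquad(k_0\le\ell\le\nu-k_0).\tag{19}$$
This proves the theorem. ∎

We fix this $k_0$ for the rest of the paper.

## 6. Small matchings

**Proposition 10.** If $\nu$ exceeds an absolute constant, then $m_k(G)\le m_k(H)$ for all $k\le k_0$, with strict inequality when $k\ge4$.

*Proof.* Let $F=Z_H-Z_G$. Substituting $z=1/x$ in (7) gives
$$xF'(x)=qd^2x\rho_d(x)F(x)+\sum_t\alpha_t(1/x)\,x^\nu T_t(1/x).\tag{20}$$
We have
$$\frac{D_m(1/x)}{L_d(1/x)}=\frac{d!}{m!}x^{d-m}b_m(x),\qquad b_m=(1-xf_m)\rho_{m+1}\cdots\rho_d.$$

Regard all these functions as power series in $X=qd^2x$. By Lemma 5, the sum in (20) is a nonnegative combination of terms $X^ib_m$ with $i\ge d-m\ge2$. Some term with $i\le4$ has a positive coefficient. Therefore $F$ is the same combination of the unique formal solutions of
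$$X\frac{dF_{i,m}}{dX}=X\rho_dF_{i,m}+X^ib_m,\qquad F_{i,m}(0)=0.$$
The series $F_{i,m}$ starts in degree $i$. So it suffices to show that $[X^k]F_{i,m}>0$ for $i\le k\le k_0$.

By (15), $|\rho_a|\le2$ on the disc $|X|<\nu/8$ for $1\le a\le d$. Hence $|b_m|\le2^{k_0+1}$ there when $d-m\le k_0$. Both $\rho_d$ and $b_m$ have constant term $1$. By Cauchy's estimate, their other coefficients are $O(1/\nu)$, uniformly in $d$ and $q$.

Solving the coefficient recurrence up to degree $k_0$ now gives $[X^k]F_{i,m}=(i-1)!/k!+O(1/\nu)$. This is positive for large $\nu$. ∎

## 7. Nearly perfect matchings when $q$ is large

**Proposition 11.** There is an absolute constant $q_0$ such that $g_\ell<h_\ell$ whenever $q\ge q_0$ and $\ell\le k_0$.

*Proof.* Work at $r=r_{k_0}$, write $\Delta=\Delta(r)$, and put $\xi_j=1-g_j/h_j$. By (19), $\xi_{k_0}\ge c\min\{1,\Delta\}>0$.

The variable $X_H$ has mean $k_0$, and each of its Bernoulli summands has mean at most $k_0/q$. By Poisson approximation, $\mathbb P(X_H=j)\ge c$ for all $j\le k_0$ once $q$ is large. Then (1) and Proposition 9 give $g_j/h_j=e^{-\Delta}(1+O(\Delta))$. Thus
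$$|\xi_j|\le C\xi_{k_0}\qquad(j\le k_0).\tag{21}$$

By (7), the polynomial $L_dP_G'-qL_d'P_G$ has nonnegative coefficients. The corresponding polynomial for $H$ is zero. Subtracting and taking the coefficient of $z^j$, we get
$$(j+1)h_{j+1}\xi_{j+1}\le\sum_{i=1}^{j+1}\big((q+1)i-j-1\big)\frac1{i!}\binom di\,h_{j+1-i}\,\xi_{j+1-i}.$$
Also $\binom qjd^j\le h_j/h_0\le\nu^j/j!$, so $h_j=(1+O(1/q))h_0\nu^j/j!$ for $j\le k_0$.

For $j<k_0$, divide the displayed inequality by $(j+1)h_{j+1}$. The coefficient of $\xi_j$ on the right becomes $1+O(1/q)$, and the others become $O(1/q)$. By (21), $\xi_{j+1}\le\xi_j+C\xi_{k_0}/q$. Summing gives $\xi_\ell\ge(1-C/q)\xi_{k_0}>0$. ∎

## 8. Nearly perfect matchings when $q$ is bounded

In this section $q$ and $\ell$ are fixed and $d\to\infty$. Constants in $O(\cdot)$ may depend on $q$ and $\ell$, while $c$ remains absolute. All estimates are uniform in $G$.

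Let $A$ be the adjacency matrix of $G$, and put
$$\varepsilon=\frac{nd^3-\operatorname{tr}A^4}{d^4}+\frac{\operatorname{tr}A^3}{d^3}.$$
The first numerator counts walks of length three with nonadjacent ends. The second counts ordered triangles. As in Lemma 5, one of them is positive, so $\varepsilon\ge d^{-4}$.

We will show that $\Delta(1)$ is much larger than $\varepsilon$, and that (19) can be transferred to $\ell$ at a cost of only $O(\varepsilon)$.

**Lemma 12.** $\Delta(1)/\varepsilon\to\infty$ as $d\to\infty$.

*Proof.* Fix $\kappa_0\in(0,1/100)$. We prove that, for large $d$,
$$-r\Delta'(r)\ge c\varepsilon\qquad(\kappa_0d\le r\le d/100),\tag{22}$$
with $c$ independent of $\kappa_0$. Integration gives $\Delta(1)\ge c\varepsilon\log(1/(100\kappa_0))$, and the lemma follows because $\kappa_0$ is arbitrary.

Write $r=\kappa d$, and define $p\in(0,1/10]$ by $p^2=\kappa(1-p)$. All $o(1)$ terms below are uniform in $\kappa\in[\kappa_0,1/100]$.

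*Local probabilities.* For a random matching in any graph $F$,
$$\mathbb P_F(v\in U)=\Big(1+r^{-1}\sum_{u\sim v}\mathbb P_{F-v}(u\in U)\Big)^{-1}.$$
The map $x\mapsto\kappa/(\kappa+x)$ fixes $p$, and its second iterate contracts $[0,1]$ by a factor at most $(1+\kappa_0)^{-2}$. Iterate the recursion a large fixed number of times. This shows that $\mathbb P_F(v\in U)=p+o(1)$ whenever $F$ is obtained from a $d$-regular graph by deleting at most $\sqrt d$ vertices.

Hence, in $G$, we have $\mathbb P(I\subseteq U)=(p+o(1))^{|I|}$ for every vertex set $I$ with $|I|\le\sqrt d$. Applying Markov's inequality to $\binom{a_v}{\lfloor\sqrt d\rfloor}$ gives
$$\mathbb P\big(\max_va_v>2pd\big)\le n(2/3)^{\lfloor\sqrt d\rfloor}.\tag{23}$$

*The weights.* Let $t\le2pd$, $1\le j\le1/p$ and $m=d-1-j$. The local estimate, applied to subgraphs of $K_{d,d}$, gives
$$D_m(r)/L_d(r)=(1+o(1))p(1-p)^{j+1}\ge cp.$$
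Also $\gamma_t(m)=(1+o(1))(j/d)(1-t/d)^{j-1}\ge cj/d$. Summing over these $j$ yields $\alpha_t(r)\ge c/(pd^2)$.

Now combine (5), (6) and (10), discarding the event in (23). Since $r\le2p^2d$, we obtain
$$-r\Delta'(r)\ge\frac c{p^3d^3}\Big(p^2\sum_{uv\in E(G)}\mathbb E\big[(a_u-a_v)^2\mid u,v\in U\big]+p^3\operatorname{tr}A^3\Big)-o(d^{-4}).\tag{24}$$

*The second moments.* Fix an edge $uv$ and condition on $u,v\in U$. Then $M$ is a random matching of $G-u-v$. For each edge $e$ of this graph, let $b_e=|e\cap N(u)|-|e\cap N(v)|$, so that $a_u-a_v=-\sum_{e\in M}b_e$. Put
$$B_{uv}=\sum_eb_e^2,\qquad Q=\sum_eb_e\big(r^{-1}\mathbf 1_{e\subseteq U}-\mathbf 1_{e\in M}\big).$$
For any function $f$ of the matching,
$$\mathbb E[Qf]=r^{-1}\sum_eb_e\,\mathbb E\big[\mathbf 1_{e\subseteq U}\big(f(M)-f(M+e)\big)\big].$$
Taking $f=a_u-a_v$ gives
$$\mathbb E[Q(a_u-a_v)]=(1+o(1))p^2B_{uv}/r\ge B_{uv}/(2d).$$
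Next take $f=Q$. We have $Q(M)-Q(M+e)=b_e+r^{-1}\sum_{e'}b_{e'}$, where $e'$ runs over the edges inside $U$ that meet $e$, including $e$ itself. Each edge meets fewer than $2d$ others, so
$$\mathbb E\,Q^2\le(1+o(1))\Big(\frac{p^2}r+\frac{2dp^3}{r^2}\Big)B_{uv}\le\frac{3B_{uv}}{pd}.$$
By Cauchy–Schwarz, the conditional second moment in (24) is at least $pB_{uv}/(12d)$.

Finally, the sum of $b_e^2$ over all edges $uv$ and all edges $e$ of $G$ is
$$\operatorname{tr}\big[(dI-A)A(dI+A)A\big]=nd^3-\operatorname{tr}A^4.$$
The edges $e$ that meet $uv$ contribute $\operatorname{tr}A^3$ in total. Therefore $\sum_{uv}B_{uv}=nd^3-\operatorname{tr}A^4-\operatorname{tr}A^3$. Substituting in (24) proves (22). ∎

**Lemma 13.** There is a partition of $V(G)$ into $d$-sets $V_1,V_1',\dots,V_q,V_q'$ such that all but $O(\varepsilon d^2)$ edges join some $V_i$ to $V_i'$.

*Proof.* We choose the pairs in turn so that $e(V_i,V_i')\ge d^2-O(\varepsilon d^2)$. This suffices because $G$ has $qd^2$ edges.

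Let $R$ be the set of vertices not yet used. Then $|R|\ge2d$, and by regularity only $O(\varepsilon d^2)$ edges leave $R$. For adjacent $u,v$, let $\tau_{uv}$ count the nonadjacent pairs in $N(u)\times N(v)$. Averaging over the $d|R|$ ordered adjacent pairs with $u\in R$, we find one for which
$$\tau_{uv}+d\big(|N(u)\cap N(v)|+|N(u)\setminus R|+|N(v)\setminus R|\big)=O(\varepsilon d^2).$$
The disjoint sets $(N(u)\cap R)\setminus N(v)$ and $N(v)\cap R$ are then joined by $d^2-O(\varepsilon d^2)$ edges. Extend them to disjoint $d$-subsets of $R$. ∎

The next lemma uses two published results.

- **Kahn–Lovász theorem** (see [1]). A graph with positive degrees $d_v$ has at most $\prod_v(d_v!)^{1/(2d_v)}$ perfect matchings.
- **Efron's theorem** ([8]; see [13, Theorem 6.1 and Remark 6.2]). Let $I_1,\dots,I_q$ be independent integer-valued random variables with log-concave distributions. If $f$ is nondecreasing in each coordinate, then $\mathbb E[f(I_1,\dots,I_q)\mid\sum_iI_i=j]$ is nondecreasing in $j$.

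**Lemma 14.** There is an integer $\ell'>\max\{\ell,k_0\}$, depending only on $q$ and $\ell$, such that
$$g_\ell/h_\ell\le g_{\ell'}/h_{\ell'}+O(\varepsilon).$$

*Proof.* For $0\le s\le d$, define weights by
$$\mu(0)=1,\qquad\mu(1)=\sqrt d,\qquad\frac{\mu(s+2)}{\mu(s)}=\frac{d-s/2}{\lfloor(s+2)^2/4\rfloor}.$$
The even and odd subsequences are both log-concave. Moreover, $\mu(2i)=\binom di/i!$, and $\mu(s)\sim d^{s/2}/(\lfloor s/2\rfloor!\,\lceil s/2\rceil!)$ for fixed $s$.

For a vector $\mathbf s$ of $q$ nonnegative integers, put $|\mathbf s|=\sum_is_i$ and $h(\mathbf s)=h_0\prod_i\mu(s_i)$. For $\beta\in\{0,1\}^q$ with $|\beta|$ even, let $h_j^\beta$ be the sum of $h(\mathbf s)$ over all $\mathbf s\equiv\beta\pmod2$ with $|\mathbf s|=2j$. Then $h_j^{0}=h_j$.

*Choice of $\ell'$.* Let $\theta_1,\dots,\theta_q$ be independent uniform angles, and put $\Sigma=\sum_i\cos\theta_i$. For $b\in\{0,1\}$,
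$$\mathbb E\big[(\cos\theta_1)^be^{2x\cos\theta_1}\big]=\sum_i\frac{x^{2i+b}}{i!\,(i+b)!}.$$
It follows that
$$\lim_{d\to\infty}\frac{h_j^\beta}{h_j}=\frac{\mathbb E\big[\Sigma^{2j}\prod_i(\cos\theta_i)^{\beta_i}\big]}{\mathbb E\,\Sigma^{2j}}.$$
For $\beta\ne0$, this limit is strictly less than $1$. It tends to $1$ as $j\to\infty$, because $|\beta|$ is even and the weight $\Sigma^{2j}$ concentrates where the cosines are all near $1$ or all near $-1$. So we can fix $\ell'>\max\{\ell,k_0,q\}$ such that, for large $d$,
$$h_\ell^\beta/h_\ell\le h_{\ell'}^\beta/h_{\ell'}\le1\qquad\text{for every }\beta.\tag{25}$$

*Deleting an edge.* Take the partition of Lemma 13, and call its $O(\varepsilon d^2)$ exceptional edges *bad*. A matching has *type* $\mathbf s$ if it leaves exactly $s_i$ vertices of $V_i\cup V_i'$ uncovered for each $i$. Let $g(\mathbf s)$ count the matchings of type $\mathbf s$, and define $g_j^\beta$ in the same way as $h_j^\beta$.

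Suppose $|\mathbf s|=2j<2\ell'$. We first count pairs consisting of a matching of type $\mathbf s$ and a bad edge in it. Choose the bad edge and the uncovered set, and apply the Kahn–Lovász theorem to what remains. The number of pairs is at most
$$O(\varepsilon d^2)\,n^{2j}(d!)^{(\nu-j-1)/d}=O(\varepsilon h_0d^{j+1}).$$

A matching of type $\mathbf s$ with $b$ bad edges has at least $d-s_i/2-b$ edges between $V_i$ and $V_i'$. Deleting one gives a matching of type $\mathbf s+2\mathbf e_i$. Each matching of that type arises in at most $\lfloor(s_i+2)^2/4\rfloor$ ways. Therefore
$$(d-s_i/2)\,g(\mathbf s)\le\lfloor(s_i+2)^2/4\rfloor\,g(\mathbf s+2\mathbf e_i)+O(\varepsilon h_0d^{j+1}).$$
Dividing by $(d-s_i/2)h(\mathbf s)$, we find a constant $C'=C'(q,\ell)$ such that
$$f(\mathbf s)=g(\mathbf s)/h(\mathbf s)+C'\varepsilon|\mathbf s|$$
satisfies $f(\mathbf s)\le f(\mathbf s+2\mathbf e_i)$ whenever $|\mathbf s|<2\ell'$. Extend $f$ beyond $|\mathbf s|=2\ell'$ by its maximum value on $|\mathbf s|\le2\ell'$.

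*Averaging.* Fix $\beta$ with $h_\ell^\beta>0$. Apply Efron's theorem to $f(\beta+2(I_1,\dots,I_q))$, where $\mathbb P(I_i=m)$ is proportional to $\mu(\beta_i+2m)$ for $0\le m\le\ell'$. This gives
$$g_\ell^\beta/h_\ell^\beta\le g_{\ell'}^\beta/h_{\ell'}^\beta+O(\varepsilon).$$
By (25),
$$g_\ell^\beta/h_\ell\le g_{\ell'}^\beta/h_{\ell'}+O(\varepsilon).$$
This also holds when $h_\ell^\beta=0$, since then $g_\ell^\beta=0$. Summing over $\beta$ proves the lemma. ∎

**Proposition 15.** For fixed $q$ and $\ell$, we have $g_\ell<h_\ell$ for all sufficiently large $d$.

*Proof.* For $\ell=0$, equation (10) gives $g_0/h_0=\lim_{r\to0}e^{-\Delta(r)}<1$.

Let $\ell\ge1$ and suppose that $g_\ell\ge h_\ell$. Take $\ell'$ from Lemma 14 and put $\Delta=\Delta(r_{\ell'})$. By (1) and Lemma 3,
$$1\le g_\ell/h_\ell\le C\sqrt\ell\,e^{-\Delta(r_\ell)}\le C\sqrt\ell\,e^{-\Delta}.$$
So $0<\Delta=O(1)$.

By (3) and (4), $d-y(1)\le y(1)+y(1)^2$. Hence $y(1)\to\infty$, and $r_{\ell'}\le1$ for large $d$. Lemma 12 therefore gives $\varepsilon=o(\Delta)$. Now Lemma 14 and (19) yield
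$$g_\ell/h_\ell\le e^{-\Delta/2}+o(\Delta).$$
Since $\Delta$ is positive and bounded, the right-hand side is less than $1$ for large $d$. This is a contradiction. ∎

## 9. Proof of Theorem 1

Let $G\not\cong H$. Inequality (19) covers $k_0\le k\le\nu-k_0$. Proposition 10 covers $k\le k_0$ once $n$ exceeds an absolute constant.

It remains to treat $k=\nu-\ell$ with $0\le\ell<k_0$. Proposition 11 does so when $q\ge q_0$. There are only finitely many pairs $(q,\ell)$ with $q<q_0$ and $\ell<k_0$, so Proposition 15 covers all of them once $d$ is at least an absolute constant $d_0$. If $n\ge2q_0d_0$, then $q\ge q_0$ or $d\ge d_0$.

In each case the inequality is strict for $4\le k\le\nu$. ∎
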